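\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\bDM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TCH}{\operatorname{TCH}}
\newcommand{\Tz}{\operatorname{Tz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Spec}{\operatorname{Spec}}
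\newcommand{\Forget}{\operatorname{Forget}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\sq}{\square}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\begin{document}
\title{Voevodsky motives over truncated polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over an arbitrary field $k$, the additive higher Chow groups are represented by an explicit object of Voevodsky's integral category of motives. This yields a tensor triangulated category of mixed motives over $k[t]/(t^{m+1})$, and more generally over $R[t]/(t^{m+1})$ for a smooth $k$-algebra $R$. Every separated scheme of finite type has a motive in this category, and its extension groups are computed by cycles on the scheme itself. This extends a theorem of Krishna and Park, who needed a perfect field with resolution of singularities. The main tool is a subdivision of cubes which preserves the modulus.
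\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field and let $m\ge 0$. For perfect $k$, Krishna and Park \cite[Theorem~1.1]{KP} constructed a triangulated category of mixed motives over $k[t]/(t^{m+1})$. In it, the motivic cohomology of a smooth projective variety is the sum of its higher Chow groups and its additive higher Chow groups. Like Hanamura's category \cite{Ha}, on which it is modelled, it is built from smooth projective varieties. Other schemes receive motives only if $k$ admits resolution of singularities.

Resolution is needed even to define the groups which then appear. These are the logarithmic additive Chow groups of Krishna and Levine \cite{KL}, which are computed on a hyperresolution of a compactification. Alterations are no substitute. In characteristic $p$ the additive groups are modules over truncated big Witt vectors (\emph{cf.} \cite{R}, \cite{KP2}), so they vanish when $p$ is inverted.

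The purpose of this paper is to remove both hypotheses on $k$ and to compute the extension groups of all schemes by algebraic cycles. We do so by constructing a version of Voevodsky's category \cite{Vo} over $k[t]/(t^{m+1})$, a problem raised in the introduction of \cite{KP}.

We need some notation. Let $S=\Spec R$ be a connected smooth affine $k$-scheme; the main case is $R=k$. All $S$-schemes are separated and of finite type. Their dimensions are normalized by subtracting $\dim S$. Let $\bDM(S)$ be the stable $\infty$-category of Voevodsky motives over $S$ with integral coefficients \cite{CD}. Let $\DM(R)$ be the opposite of the homotopy category of its compact objects. This is the cohomological convention of \cite{Ha} and \cite{Le1}. If $R=k$ admits resolution of singularities, duality identifies $\DM(k)$ with Voevodsky's $DM_{gm}(k)$.

We write $\TCH$ for the additive higher Chow groups with the modulus condition $M_{sum}$ of \cite{KP}. As in \cite{BS}, the condition is imposed in every degree, including the lowest. The groups $\TCH^{\log}_j(X,n;m)$ are the homology groups of an explicit complex of cycles on $X\times\G_m\times\sq^{n-1}$ (Definition~\ref{defn:log}). If $X$ has pure dimension $d$, we put $\TCH^r_{\log}=\TCH^{\log}_{d+1-r}$. All additive groups are zero for $m=0$ by convention.

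\begin{thm}\label{thm:main}
Let $k$ be any field. For every $m\ge0$ there is an idempotent complete tensor triangulated category $\DM(R;m)$ with the following properties.
\begin{enumerate}
\item There are exact tensor functors
\[
\iota:\DM(R)\to\DM(R;m),\qquad \Forget:\DM(R;m)\to\DM(R)
\]
with $\Forget\circ\,\iota\cong\mathrm{id}$. The functor $\Forget$ is conservative. The functor $\iota$ is faithful, is an equivalence for $m=0$, and is not full for $m\ge1$.
\item There is a contravariant functor $h$ from smooth $S$-schemes to $\DM(R;m)$. The objects $h(X)(r)$ generate $\DM(R;m)$, and
\[
\Hom(\un\Z,h(X)(r)[2r-n])\cong \CH^r(X,n)\oplus\TCH^r_{\log}(X,n;m).
\]
If $X$ is projective over $S$, then $h(X)$ is dualizable and the last summand is $\TCH^r(X,n;m)$.
\item There is a functor $bm$ from all $S$-schemes and proper morphisms to $\DM(R;m)$ such that, for every $X$,
\[
\Hom(\un\Z(j)[2j+n],bm(X))\cong \CH_j(X,n)\oplus\TCH^{\log}_{j+1}(X,n;m).
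\]
One has $bm(X)\cong h(X)(d)[2d]$ for $X$ smooth of relative dimension $d$, and $bm(X\times_SY)\cong bm(X)\otimes bm(Y)$ in general. Each closed subscheme $X'\subset X$ gives a distinguished triangle
\[
bm(X')\to bm(X)\to bm(X\setminus X')\to bm(X')[1].
\]
\end{enumerate}
\end{thm}

The notation $\TCH^{\log}$ is justified by the next result.

\begin{thm}\label{thm:log}
Let $X$ be an $S$-scheme.
\begin{enumerate}
\item If $X$ is proper over $S$, then $\TCH^{\log}_j(X,n;m)=\TCH_j(X,n;m)$.
\item The groups $\TCH^{\log}_j$ have a long exact localization sequence for each closed subscheme of $X$.
\item If $R=k$ admits resolution of singularities and $X$ is quasi-projective, they are the logarithmic groups of \cite{KL}, formed with the condition $M_{sum}$ as in \cite{KP}.
\end{enumerate}
\end{thm}

In particular, the Krishna--Levine groups of a singular projective scheme are its ordinary additive higher Chow groups. The shape of the representing object also shows that additive cycles of codimension $r$ are governed by ordinary cycles of smaller codimension.

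\begin{cor}\label{cor:transfer}
Let $R=k$, let $f:X\to Y$ be a morphism of smooth $k$-schemes, and let $r,N$ be integers. Suppose that $f^*:\CH^i(Y_K,n)\to\CH^i(X_K,n)$ is bijective for $n<N$ and surjective for $n=N$, for all $i<r$ and all finitely generated fields $K/k$. Then
\[
f^*:\TCH^r_{\log}(Y,n;m)\to\TCH^r_{\log}(X,n;m)
\]
is bijective for $n\le N$ and surjective for $n=N+1$. For example, a smooth projective complete intersection $X$ of dimension at least $3$ has
\[
\TCH^2(X,n;m)\cong\TCH^2(k,n;m)\oplus\TCH^1(k,n;m).
\]
\end{cor}

Let us compare with other work. Resolution theorems over perfect fields have recently been announced (see \cite[Appendix~B]{MSL}). We do not use them. They would remove the resolution hypothesis in \cite{KP} for perfect $k$. They do not cover imperfect fields, where a purely inseparable point has no smooth model, and they do not give a description by cycles. To our knowledge, Theorem~\ref{thm:log} and Corollary~\ref{cor:transfer} are new even over $\mathbb C$. The case $m=0$ of Theorem~\ref{thm:main} is known; see \cite{Ta} for a very general form of it. Logarithmic extensions of cohomology theories are obtained without resolution in \cite{Me} and \cite{AHI}. Those constructions start from sheaves, as do the motives with modulus of \cite{KMSY} and the motivic cohomology of \cite{EM}. The cycle complexes considered here are not sheafified.

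Three things are not proved here. We do not treat the second modulus condition $M_{ssup}$ of \cite{KP}. We do not construct a functor from the category of twisted complexes of \cite{KP} to ours, although the morphism groups between motives of smooth projective varieties agree; see \eqref{eqn:corr}. Nor do we make any claim about the comparison with $K$-theory conjectured in \cite{KP}.

The paper is organized as follows. Section~\ref{sec:cycles} defines the cycle complexes. Section~\ref{sec:moving} proves a moving lemma and deduces Theorem~\ref{thm:log}. Its starting point is Bloch's subdivision of cubes \cite{Bl}, developed further in \cite{Le2}. Subdivision uses maps of high degree, and these do not preserve the modulus. For a similar reason, \cite{KM} works with the pro-system of all moduli, and \cite{Kai} treats only simplicial cycles with modulus. We keep $m$ fixed by subdividing with multivalued maps. Section~\ref{sec:rep} constructs the representing motive, using Levine's homotopy coniveau tower. Section~\ref{sec:DM} constructs the category and proves Theorem~\ref{thm:main} and its corollary.

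\section{Logarithmic additive cycle complexes}\label{sec:cycles}

In this section we express the modulus condition through valuations and define our cycle complexes. We assume $m\ge1$ until Section~\ref{sec:DM}.

\subsection{Cubical groups}
We take $\sq=\A^1$, with faces $0$ and $1$. The substitution $y\mapsto y/(y-1)$ turns it into the interval $\P^1\setminus\{1\}$ of \cite{KP}. The cube $\sq^n$ counts as a face of itself.

A \emph{cubical object} $A$ is a contravariant functor on the category generated by the face inclusions and the projections between cubes. We write $|A|$ for its homotopy colimit. The \emph{complex} of a cubical abelian group is its quotient by the degenerate elements, with differential $\partial=\sum_l(-1)^l(\partial_l^1-\partial_l^0)$. We say that $A$ \emph{has connections} if it extends to the category generated in addition by the maps $\mu_i:\sq^{n+1}\to\sq^n$ which multiply the coordinates $i$ and $i+1$. The following facts are standard.

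\begin{lem}\label{lem:cubical}
The complex of a cubical abelian group $A$ is an exact functor of $A$, and it computes $|A|$. If $A$ has connections, every homology class has a representative all of whose faces vanish.
\end{lem}

\begin{proof}
The degenerate elements have the natural complement $A^0_n=\bigcap_i\ker\partial_i^0$ \cite[\S1.1]{KL}. This gives exactness. The functor commutes with sums, its $H_0$ is the colimit, and it sends the free cubical group on $\sq^n$ to the cellular chain complex of a cube. So it is the derived functor of the colimit. If $A$ has connections, the operators $\partial_i^1$ and $\mu_i^*$ make $A^0_{\bullet+1}$ an augmented simplicial abelian group. The last assertion is then the normalization theorem for simplicial groups.
\end{proof}

\subsection{The modulus condition}
Valuations are written multiplicatively, may have any rank, and are trivial on $k$. For a tuple $y$ in a valued field, put
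\[
\|y\|=\prod_i\max(1,|y_i|).
\]
Let $G_n=S\times\G_m\times\sq^n$, with coordinates $t,y_1,\dots,y_n$. Let $\Phi_n$ be the set of points $w\in G_n$ such that
\begin{equation}\label{eqn:modulus}
|t|^{m+1}\|y\|\ge1
\end{equation}
for every valuation on $k(w)$ with $|R|\le1$. Since valuations extend, this may be tested on any field containing $k(w)$.

\begin{lem}\label{lem:Phi}
The set $\Phi_n$ is the union of the hypersurfaces
\begin{equation}\label{eqn:hyp}
1=\sum_{i=1}^e b_i\,t^{(m+1)i},
\end{equation}
where $b_i\in R[y_1,\dots,y_n]$ has degree at most $i$ in each variable. In particular $\Phi_n$ is stable under specialization. Every closed subset of $G_n$ contained in $\Phi_n$ lies in one such hypersurface.
\end{lem}

\begin{proof}
At a valued point of \eqref{eqn:hyp}, some term on the right has absolute value at least $1$. As $|b_i|\le\|y\|^i$, this gives \eqref{eqn:modulus}.

Conversely, let $w\in\Phi_n$. Let $B\subset k(w)$ be the $R$-algebra generated by the elements $t^{m+1}\prod_{i\in I}y_i$, for $I\subset\{1,\dots,n\}$. Suppose they generate a proper ideal of $B$. Then they lie in the maximal ideal of a valuation ring containing $B$, which contradicts \eqref{eqn:modulus}. So they generate the unit ideal, and this gives an equation \eqref{eqn:hyp} at $w$.

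Multiplying equations shows that a finite union of hypersurfaces \eqref{eqn:hyp} is again of this form. This proves the last assertion.
\end{proof}

\begin{defn}\label{defn:log}
Let $X$ be an $S$-scheme. Let $\un{\Tz}{}^{\log}_j(X,n+1;m)$ be the free abelian group on the integral closed subschemes $Z\subset X\times\G_m\times\sq^n$ of dimension $j+n$ such that
\begin{enumerate}
\item $Z$ meets all faces properly, and
\item the image of $Z$ in $G_n$ is contained in $\Phi_n$.
\end{enumerate}
These groups form a cubical abelian group. Its complex is $\Tz^{\log}_j(X,\bullet;m)$, where cycles on the $n$-cube are placed in degree $n+1$. Its homology groups are $\TCH^{\log}_j(X,n;m)$.
\end{defn}

The definition depends on $S$. Condition (2) involves only the projection to $G_n$, so the complex is covariant for proper $S$-morphisms and contravariant for open immersions. Unlike the usual modulus condition, (2) is preserved when a cycle on an open subset of $X$ is replaced by its closure.

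\begin{lem}\label{lem:proper}
If $X$ is proper over $S$, then condition $(2)$ is equivalent to $M_{sum}$.
\end{lem}

\begin{proof}
Let $\ov Z{}^N$ be the normalization of the closure of $Z$ in $X\times\P^1\times(\P^1)^n$. The condition $M_{sum}$ says that the pull-back $D$ of $\sum_i\{y_i=\infty\}-(m+1)\{t=0\}$ to $\ov Z{}^N$ is effective.

Since $\ov Z{}^N$ is proper over $S$, the valuations of $k(Z)$ with a centre on it are those with $|R|\le1$. At such a centre, a local equation of $D$ has absolute value $(\min(1,|t|)^{m+1}\|y\|)^{-1}$. This is at most $1$ if and only if \eqref{eqn:modulus} holds. By normality, $D$ is therefore effective if and only if the generic point of $Z$ maps to $\Phi_n$. Now use that $\Phi_n$ is stable under specialization.
\end{proof}

\section{A moving lemma by subdivision}\label{sec:moving}

This section contains the main geometric argument. We fix a separated $k$-scheme $Y$ of finite type and an integer $j$. Dimensions here are Krull dimensions; the normalization of the introduction only shifts $j$.

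\subsection{Stable systems}
A finite correspondence $\gamma$ from $\sq^p$ to $\sq^n$ is \emph{admissible} if $\|x\|\le\|u\|$ at every valued point $(u,x)$ of its support $|\gamma|\subset\sq^p\times\sq^n$. Face inclusions, projections and the maps $\mu_i$ are admissible. For $Z\subset Y\times\sq^n$, let $\gamma^{-1}Z$ be the image of $Z\times_{\sq^n}|\gamma|$ in $Y\times\sq^p$.

\begin{defn}
A \emph{stable system} $\Psi$ is a sequence of subsets $\Psi_n\subset Y\times\sq^n$, stable under specialization, such that $\gamma^{-1}\Psi_n\subset\Psi_p$ for every admissible $\gamma$ from $\sq^p$ to $\sq^n$.
\end{defn}

For $Y'\subset Y$ closed, the sets $Y'\times\sq^n$ form a stable system. The two extreme cases are denoted by $\emptyset$ and $\all$. If $Y=X\times\G_m$ for an $S$-scheme $X$, the inverse images of the $\Phi_n$ form a stable system, by \eqref{eqn:modulus} and Lemma~\ref{lem:Phi}.

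A closed set $Z\subset Y\times\sq^n$ is \emph{good off $\Psi$} if, for each face $F$, each component of $Z\cap(Y\times F)$ has dimension at most $j+\dim F$ or lies in $\Psi_n$. It is \emph{good} if it is good off $\emptyset$. Given stable systems $\Theta$ and $\Psi$, let $A_n(\Theta,\Psi)$ be the free abelian group on the integral closed subschemes of $Y\times\sq^n$ of dimension $j+n$ which lie in $\Theta_n$, do not lie in $\Psi_n$, and are good off $\Psi$.

Let $z\in A_n(\Theta,\Psi)$, and let $\gamma$ be an admissible correspondence from $\sq^p$ such that $\gamma^{-1}|z|$ is good off $\Psi$. Take the refined intersection of $z\times\gamma$ with the diagonal of $\sq^n$ \cite[Chapters 6 and 8]{Fu}, and push it forward to $\gamma^{-1}|z|$. After the components lying in $\Psi_p$ are removed, this set has dimension at most $j+p$. So we obtain a well-defined cycle
\[
\gamma^*z\in A_p(\Theta,\Psi).
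\]
It is additive in $\gamma$. It is compatible with composition by a face inclusion on either side, because refined Gysin maps are functorial and commute with each other and with proper push-forward.

Face inclusions, projections and the $\mu_i$ map each face flatly onto a face. Hence $\gamma^*$ is always defined for them, and $A(\Theta,\Psi)$ is a cubical abelian group with connections.

\begin{thm}\label{thm:moving}
The sequence
\[
0\to A(\Theta\cap\Psi,\emptyset)\to A(\Theta,\emptyset)\to A(\Theta,\Psi)
\]
is exact, and the cokernel $Q$ of the last map has acyclic complex.
\end{thm}

The last map discards the components which lie in $\Psi$. So exactness is clear, and a cycle vanishes in $Q$ exactly when its support is good. For the acyclicity we need two lemmas.

\subsection{Toric degenerations and words}
Let $\sH$ be a finite set of integral linear forms on a lattice. A sequence of vectors is \emph{$\sH$-small} if no form in $\sH$ takes both a positive and a negative value on it. The first lemma is the Hilbert scheme argument used for tropical compactifications \cite{Te}.

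\begin{lem}\label{lem:toric}
Let $V$ be a $k$-scheme of finite type, $T=\G_m^J$ a split torus, and $C\subset V\times T$ a closed subset. For a sequence $v=(v_1,\dots,v_q)$ of cocharacters of $T$ and $w\in\G_m^q$, put $w^v=\prod_lv_l(w_l)$. Let $C_v\subset\A^q\times V\times T$ be the closure of
\[
\{(w,y,g):\ w\in\G_m^q,\ (y,gw^v)\in C\}.
\]
There is a finite set $\sH$ of characters of $T$ such that, for every $\sH$-small $v$, all fibres of $C_v\to\A^q$ have dimension at most $\dim C$.
\end{lem}

\begin{proof}
Using a finite open cover, we may assume that $V$ is locally closed in some $\P^a$. Let $\ov C$ be the closure of $C$ in $\P^a\times(\P^1)^J$. The Hilbert scheme containing $[\ov C]$ is a closed $T$-stable subscheme of the projective space of a representation of $T$. Write $[\ov C]=[\sum_\chi\ell_\chi]$ with nonzero weight vectors $\ell_\chi$. Let $\sH$ be the set of differences of the weights $\chi$ which occur.

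If $v$ is $\sH$-small, the vectors $(\langle\chi,v_l\rangle)_l\in\Z^q$ are totally ordered componentwise. Let $\chi_0$ give the largest one. The map
\[
w\mapsto(w^v)^{-1}[\ov C]=\Big[\sum_\chi\prod_lw_l^{\langle\chi_0-\chi,v_l\rangle}\ell_\chi\Big]
\]
then extends to $\A^q$. The corresponding family is closed in $\A^q\times\P^a\times(\P^1)^J$ and flat over $\A^q$. It contains $C_v$, and its fibres have dimension $\dim C$.
\end{proof}

Fix $n\ge1$. A \emph{type} is an element $\lambda\in\{0,1,*\}^n$. Put $I=I(\lambda)=\{i:\lambda_i=*\}$, and let $J=J(\lambda)$ be its complement. A \emph{word} consists of a type $\lambda$ and a finite sequence $\omega=(\omega_1,\dots,\omega_p)$ of letters. Each index $i\in I$ occurs exactly once as a letter, and these indices occur in increasing order. All other letters are nonzero vectors in $\N^J\subset\N^n$.

Let $\sK_p$ be the free abelian group on the words of length $p$. Define faces as follows.
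\begin{itemize}
\item If $\omega_l$ is a vector, $\partial_l^1$ deletes it, and $\partial_l^0$ is zero.
\item If $\omega_l=i$, then $\partial_l^\epsilon$ deletes it and changes $\lambda_i$ to $\epsilon$.
\end{itemize}
The cubical face identities hold, so $\sK$ is a complex. A word is \emph{$\sH$-small} if its sequence of vectors is. Such words span a subcomplex $\sK^\sH$.

\begin{lem}\label{lem:words}
For every finite set $\sH$ of integral linear forms on $\Z^n$, the inclusion $\sK^\sH\subset\sK$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filter both complexes by the cardinality of $I(\lambda)$. The graded complexes are direct sums over the types $\lambda$, and their differentials only delete vectors. If $J=\emptyset$ there is a single word, and it is small.

Suppose $J\ne\emptyset$. For a nonzero rational polyhedral cone $\sigma\subset\mathbb R_{\ge0}^J$, let $K(\sigma,\sH)$ be the complex of $\sH$-small words of type $\lambda$ with all vectors in $\sigma$. It is enough to show that all these complexes are acyclic. We use induction on the cardinality of $\sH$.

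If $\sH$ is empty, prefixing a fixed nonzero lattice vector of $\sigma$ is, up to sign, a contracting homotopy. Otherwise write $\sH=\sH'\sqcup\{\chi\}$. If $\chi$ does not change sign on $\sigma$, then $K(\sigma,\sH)=K(\sigma,\sH')$. If it does, the parts $\sigma_+,\sigma_-,\sigma_0$ of $\sigma$ on which $\chi\ge0$, $\chi\le0$, $\chi=0$ are all nonzero, since $\sigma$ lies in an orthant. We conclude by the exact sequence
\[
0\to K(\sigma_0,\sH')\to K(\sigma_+,\sH')\oplus K(\sigma_-,\sH')\to K(\sigma,\sH)\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:moving}}
We may assume that $k$ is infinite. Indeed, stable systems remain stable over algebraic extensions of $k$, since the image over $k$ of an admissible correspondence is admissible. For a finite extension, pull-back followed by push-forward acts on $Q$ as the degree. For finite $k$ it therefore suffices to treat its infinite pro-$\ell$ extensions for two primes $\ell$.

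Clearly $Q_0=0$. Take a class in $H_n(Q)$ with $n\ge1$. By Lemma~\ref{lem:cubical} it is represented by a cycle $z\in A_n(\Theta,\Psi)$ such that all the sets $Z_{i,\epsilon}=|\partial_i^\epsilon z|$ are good. We regard them as subsets of $Z=|z|$. We shall show that $N^nz$ is a boundary in $Q$ for all large $N$. Two consecutive values of $N$ then prove the theorem.

\medskip\noindent
\emph{Step 1: transverse correspondences.}
For a face $E$ of $\sq^n$, let $E^\circ$ be the complement in $E$ of its proper faces. Call an admissible correspondence $\gamma$ from $\sq^p$ to $\sq^n$ \emph{transverse} if
\begin{equation}\label{eqn:transverse}
\dim\big(C\times_{\sq^n}|\gamma|_F\big)\le\dim C-\dim E+\dim F.
\end{equation}
Here $F$ and $E$ run over the faces of $\sq^p$ and $\sq^n$, the set $|\gamma|_F$ is the part of $|\gamma|$ over $F$, and $C$ runs over the components of the intersections of $Z$ and of the $Z_{i,\epsilon}$ with $Y\times E^\circ$. Components and faces of a transverse correspondence are transverse.

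Let $\gamma$ be transverse. Each $C$ has dimension at most $j+\dim E$ or lies in $\Psi_n$. So $\gamma^{-1}Z$ is good off $\Psi$, and $\gamma^*z$ is defined. In the same way, $\gamma^{-1}Z_{i,\epsilon}$ is good. If $\gamma$ factors through the face $x_i=\epsilon$, then $\gamma^*z$ is supported on $\gamma^{-1}Z_{i,\epsilon}$ and so vanishes in $Q$.

Let $\sR_p$ be the group of transverse correspondences from $\sq^p$ to $\sq^n$, modulo the subgroup generated by those which factor through a proper face. We have shown that $\gamma\mapsto\gamma^*z$ defines a map of complexes
\begin{equation}\label{eqn:eval}
\sR\to Q,\qquad \mathrm{id}\mapsto z.
\end{equation}

\medskip\noindent
\emph{Step 2: cutting each edge into three pieces.}
A monic polynomial in $x$ over $k[u_1,\dots,u_p]$ defines a finite correspondence from $\sq^p$ to $\sq$. A system of $n$ such polynomials, in the variables $x_1,\dots,x_n$ respectively, defines one to $\sq^n$. This is compatible with restriction to faces.

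Let $N\ge1$, and let $c=(c_{i,0},c_{i,1})_{1\le i\le n}$ be a $k$-point of $P=\G_m^{2n}$. Consider the correspondences given by
\begin{align*}
\alpha_{i,\epsilon}(u)&=(x-\epsilon)^N-c_{i,\epsilon}u\qquad(\epsilon=0,1),\\
\beta_i(u)&=(1-u)(x^N-c_{i,0})+u\big((x-1)^N-c_{i,1}\big),\\
\eta_i(u,u')&=(1-u')(x-u)^N+u'\beta_i(u).
\end{align*}
They are admissible. Indeed, the coefficient of $x^{N-a}$ is bounded by $\|u\|^a$ in the first two cases and by $\|(u,u')\|^a$ in the third. So the roots are bounded by $\|u\|$ and $\|(u,u')\|$ respectively.

Put $\theta_i=\alpha_{i,0}+\beta_i-\alpha_{i,1}$, a sum of correspondences. The faces $u=0$, $u=1$, $u'=0$, $u'=1$ of $\eta_i$ are $\alpha_{i,0}$, $\alpha_{i,1}$, $N\cdot\mathrm{id}$, $\beta_i$. Hence
\[
\partial\eta_i=\theta_i-N\cdot\mathrm{id},\qquad\partial\theta_i=N([0]-[1]).
\]
Set
\[
\eta=\sum_{i=1}^n(-1)^{i-1}N^{n-i}\,\theta_1\times\dots\times\theta_{i-1}\times\eta_i\times\mathrm{id}_{\sq^{n-i}}.
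\]
This is admissible. Modulo correspondences into proper faces, we have
\begin{equation}\label{eqn:eta}
\partial\eta=\theta_1\times\dots\times\theta_n-N^n\cdot\mathrm{id}.
\end{equation}

\medskip\noindent
\emph{Step 3: subdividing the end pieces.}
To a word $(\lambda,\omega)$ of length $p$ we attach the correspondence $\rho(\lambda,\omega)$ from $\sq^p$ to $\sq^n$ with equations
\begin{align}
(x_i-\lambda_i)^N&=c_{i,\lambda_i}\prod_{\omega_l\text{ a vector}}u_l^{\omega_{l,i}}&&(i\in J),\label{eqn:J}\\
0&=(1-u_l)(x_i^N-c_{i,0})+u_l\big((x_i-1)^N-c_{i,1}\big)&&(i=\omega_l\in I).\label{eqn:I}
\end{align}
If $\omega_l$ is a vector, the face $u_l=1$ deletes it. The face $u_l=0$ maps into a proper face of $\sq^n$, because $\omega_l\neq0$. If $\omega_l=i$, the face $u_l=\epsilon$ turns \eqref{eqn:I} into \eqref{eqn:J} with $\lambda_i=\epsilon$. So $\rho$ commutes with $\partial$ modulo correspondences into proper faces.

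Let $\omega^\lambda$ be the word of type $\lambda$ and length $n$ whose $i$-th letter is $i$ for $i\in I$ and the $i$-th basis vector for $i\in J$. Put
\[
\kappa=\sum_\lambda(-1)^{\#\{i:\lambda_i=1\}}\,\omega^\lambda .
\]
For each $i$, the contributions of $\lambda_i=0,*,1$ to $(\partial_i^1-\partial_i^0)\kappa$ cancel. So $\kappa$ is a cycle. Moreover $\rho(\kappa)=\theta_1\times\dots\times\theta_n$.

For each type $\lambda$, let $Z_\lambda$ be the part of $Z$ where $x_i\ne\lambda_i$ for all $i\in J$. In the coordinates $(x_i-\lambda_i)_{i\in J}$ it is a closed subset of $(Y\times\sq^I)\times\G_m^J$ of dimension at most $j+n$. Apply Lemma~\ref{lem:toric} to each $Z_\lambda$. Let $\sH$ be the union of the resulting sets of characters, regarded as linear forms on $\Z^n$. By Lemma~\ref{lem:words},
\begin{equation}\label{eqn:kappa}
\kappa=\kappa'+\partial\kappa'',\qquad\kappa'\in\sK^\sH_n,\quad\kappa''\in\sK_{n+1}.
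\end{equation}
These choices do not depend on $N$ or $c$.

From now on, let $N$ be at least the coordinate sum of every vector which occurs in $\kappa$, $\kappa'$ or $\kappa''$. For the words which occur, \eqref{eqn:J} gives
\[
\prod_{i\in J}\|x_i\|^N\le\prod_{\omega_l\text{ a vector}}\|u_l\|^{\sum_i\omega_{l,i}}\le\prod_{\omega_l\text{ a vector}}\|u_l\|^N,
\]
and \eqref{eqn:I} gives $\|x_i\|\le\|u_l\|$ for $i=\omega_l$. So the correspondences attached to these words are admissible.

\medskip\noindent
\emph{Step 4: for general $c$, all these correspondences and all terms of $\eta$ are transverse.}
Take one of them, and fix $F$, $E$ and $C$ as in \eqref{eqn:transverse}. Let $\Sigma\subset P\times F\times E^\circ$ be the set of points $(c,u,x)$ which satisfy its equations. We claim that the fibres of $\Sigma\to E^\circ$ have codimension at least $\dim E$ in $P\times F$.

A point $x\in E^\circ$ has exactly $\dim E$ coordinates $x_i\neq0,1$. Consider the equations with these indices $i$. In the case of a word, for every fixed $u$ the $i$-th equation is an affine linear condition on $(c_{i,0},c_{i,1})$ which does not hold identically. In the case of a term of $\eta$, the equations involve disjoint sets of variables, and none of them vanishes identically on $P\times F$. (For the identity and for the face $u'=0$ of $\eta_i$ the condition is $u=x_i$, and $x_i\ne0,1$.) This proves the claim.

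It follows that
\[
\dim(C\times_{E^\circ}\Sigma)\le\dim C+2n+\dim F-\dim E.
\]
So the fibre over a general $c\in P$ satisfies \eqref{eqn:transverse}. There are only finitely many such conditions. By \eqref{eqn:eval}, \eqref{eqn:eta} and \eqref{eqn:kappa}, the cycle $N^nz$ is homologous in $Q$ to $\rho(\kappa')^*z$ for general $c$.

\medskip\noindent
\emph{Step 5: for general $c$, the cycle $\rho(\kappa')^*z$ has good support.}
Let $(\lambda,\omega)$ be a word of $\kappa'$, let $v=(v_1,\dots,v_q)$ be its sequence of vectors, and put $\gamma=\rho(\lambda,\omega)$. Write the source of $\gamma$ as $\sq^q\times\sq^I$, according to the two kinds of letters. Let
\[
\Xi\subset(Z_\lambda)_v\times\sq^I\times P
\]
be the closed set of points $\big((w,y,x_I,g),u_I,c\big)$ which satisfy \eqref{eqn:I} for $i\in I$ and $g_i^N=c_{i,\lambda_i}$ for $i\in J$. For each $c$, the map
\[
\Xi_c\to Y\times\sq^q\times\sq^I,\qquad\big((w,y,x_I,g),u_I\big)\mapsto\big(y,(w_l^N)_l,u_I\big)
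\]
is finite. Let $D_c$ be its image, a closed set.

Consider the part of $\Xi$ over a face $F=F'\times F''$ of $\sq^q\times\sq^I$. The point $(w,u_I)$ varies in dimension $\dim F$. Once it is fixed, $(y,x_I,g)$ varies in dimension at most $j+n$, by Lemma~\ref{lem:toric}. Once that is fixed too, each pair $(c_{i,0},c_{i,1})$ satisfies one nontrivial affine linear equation, so $c$ varies in dimension at most $n$. The total is at most $j+\dim F+2n$. Hence $D_c$ is good for general $c$.

Finally, let $(y,u)$ be the generic point of a component of $\gamma^*z$. This component has dimension $j+n$, is good off $\Psi$, and does not lie in $\Psi_n$. So it lies in no proper face, and all coordinates of $u$ are nonzero. Over an algebraically closed field, choose $x$ with $(y,x)\in Z$ and $(u,x)\in|\gamma|$. Choose $N$-th roots $w_l$ of the coordinates of $u$ in $\sq^q$, and put $g=(x_i-\lambda_i)_{i\in J}\cdot(w^v)^{-1}$. By \eqref{eqn:J} we have $g_i^N=c_{i,\lambda_i}$ and $(w,y,x_I,g)\in(Z_\lambda)_v$. Thus $(y,u)\in D_c$.

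So $\gamma^*z$ is supported on the good set $D_c$, and $\rho(\kappa')^*z=0$ in $Q$. Since $k$ is infinite, a sufficiently general $c\in P(k)$ exists. This proves Theorem~\ref{thm:moving}.\qed

\subsection{Proof of Theorem~\ref{thm:log}}
Part (1) is Lemma~\ref{lem:proper}.

For (2), let $X'\subset X$ be closed. Take $Y=X\times\G_m$, let $\Theta_n$ be the inverse image of $\Phi_n$, and let $\Psi_n=X'\times\G_m\times\sq^n$. Taking closures identifies $\un{\Tz}{}^{\log}_j(X\setminus X',n+1;m)$ with $A_n(\Theta,\Psi)$. So Theorem~\ref{thm:moving} gives a fibre sequence
\begin{equation}\label{eqn:loc}
\Tz^{\log}_j(X',\bullet;m)\to\Tz^{\log}_j(X,\bullet;m)\to\Tz^{\log}_j(X\setminus X',\bullet;m).
\end{equation}

For (3), choose a projective compactification $\ov X$ with boundary $B$, and a cubical hyperresolution $B_\bullet\to\ov X_\bullet$ of $B\to\ov X$ by smooth projective schemes. The complex of \cite[\S6]{KL} is the cone of the induced map of total additive cycle complexes. By \eqref{eqn:loc}, the functor $\Tz_j^{\log}$ takes abstract blow-up squares to homotopy cocartesian squares. It therefore satisfies descent for cubical hyperresolutions, which are built by iterating such squares \cite{GN}. Together with (1), this identifies the cone with that of $\Tz^{\log}_j(B,\bullet;m)\to\Tz^{\log}_j(\ov X,\bullet;m)$. We conclude by \eqref{eqn:loc}.\qed

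\section{The motive of additive cycles}\label{sec:rep}

In this section we represent the complexes $\Tz^{\log}$ in $\bDM(S)$. For $W\subset G_n$ closed, let $M_W(G_n)$ be the cone of $M(G_n\setminus W)\to M(G_n)$. As $W$ runs over the closed subsets of $G_n$ contained in $\Phi_n$, the schemes $G_n\setminus W$ form a cocubical pro-object of smooth $S$-schemes. So the following definition makes sense.

\begin{defn}\label{defn:T}
We set
\[
\bT_m=\Big|\,n\mapsto\colim_{W\subset\Phi_n}\un{\Hom}\big(M_W(G_n),\Z\big)\Big|\,[1]\ \in\ \bDM(S).
\]
\end{defn}

\subsection{Borel--Moore homology}
We recall what we need from motivic homotopy theory. Let $H\in\SH(S)$ be the motivic cohomology spectrum, that is, the image of $\Z$ under the right adjoint of $\SH(S)\to\bDM(S)$. For $\pi:X\to S$, let $b(X)\in\bDM(S)$ be the image of $\pi_!\mathbf 1$.

Fix $X$ and $j$. For $V$ smooth over $X$ and $Z\subset V$ closed, put
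\[
E(V)=\map_{\SH(X)}\big(\Sigma^\infty V_+,\pi^!H(-j)[-2j]\big),
\]
and let $E^Z(V)$ be the fibre of $E(V)\to E(V\setminus Z)$. We extend $E$ to pro-objects by filtered colimits.

\smallskip\noindent
(A) \emph{The six operations} (\cite{Ay}, \cite[\S\S2.4, 4.2, 11]{CD}). The motive $b(X)$ is compact and is contravariant for proper morphisms. One has $b(X\times_SY)\simeq b(X)\otimes b(Y)$. For $X'\subset X$ closed there is a cofibre sequence $b(X\setminus X')\to b(X)\to b(X')$. If $X$ is smooth of relative dimension $d$, then $b(X)\simeq M(X)(-d)[-2d]$; if $X$ is also projective, this is the strong dual of $M(X)$. For $V$ smooth over $S$, the projection formula gives
\begin{equation}\label{eqn:proj}
E(X\times_SV)\simeq\map\big(b(X)(j)[2j]\otimes M(V),\Z\big).
\end{equation}

\smallskip\noindent
(B) \emph{Cycle classes.} Let $V$ be open in $X\times\A^e$, and let $Z\subset V$ be closed of dimension at most $j+e$. Then $E^Z(V)$ is discrete and is the group of $(j+e)$-cycles on $Z$. This is compatible with proper push-forward in $X$, with open restriction, with linear projections, and with pull-back to a hyperplane of $\A^e$ on which $Z$ has dimension at most $j+e-1$.

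Indeed, $E^Z(V)\simeq\map(b(Z)(j+e)[2j+2e],\Z)$. For $Z$ regular, affine and connected, purity identifies this with the motivic cohomology of $Z$ in weight $\dim Z-j-e$. That is $\Z$ in weight zero and vanishes in negative weights. The general case follows by localization. The compatibilities are checked at generic points, where they are the usual properties of cycle classes with supports (see \cite{De}, \cite{Le4}).

\smallskip\noindent
(C) \emph{Levine's theorems.} Let $V$ be a smooth affine $k$-scheme and let $q\in\Z$. Let $\mathcal F$ be a finite set of equidimensional closed subsets of $V$, with $V\in\mathcal F$. Consider the closed sets $Z\subset V\times\Delta^p$ which meet $F\times F'$ in codimension at least $q$, for all $F\in\mathcal F$ and all faces $F'$ of $\Delta^p$. Then forgetting supports gives an equivalence
\[
\Big|\,p\mapsto\colim_ZR\Gamma_Z(V\times\Delta^p,\Z(q))\Big|\xrightarrow{\ \sim\ }\big|\,p\mapsto R\Gamma(V\times\Delta^p,\Z(q))\big|.
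\]
For $\mathcal F=\{V\}$, this is the identification of the homotopy coniveau tower with the slice tower, together with the effectivity of $H$ \cite[\S\S7, 9, 10]{Le4}. Independence of $\mathcal F$ is Chow's moving lemma for the cycle complex of a smooth affine scheme (\cite[Part I, II.3.5]{Le1}, \cite{Le3}).

\smallskip
None of these results uses resolution of singularities. Purity and the case $\mathcal F=\{V\}$ of (C) are usually stated over a perfect field. They hold over any field, since the schemes involved are limits of smooth schemes over the prime field, and cycles and motivic cohomology commute with these limits (\emph{cf.} \cite[\S4]{Ho}).

\subsection{Representability}
Put $Y=X\times\G_m$, and let $\Theta_n\subset Y\times\sq^n$ be the inverse image of $\Phi_n$. Let $U_n$ be the pro-open subscheme of $Y\times\sq^n$ obtained by removing the sets $X\times_SW$, for closed $W\subset\Phi_n$. We form the groups $A_n$ of Section~\ref{sec:moving} with cycles of dimension $j+1+n$.

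By (B), each of the groups in the top row below is the colimit of the spectra $E^Z$ over the corresponding good supports $Z$. Enlarging supports gives a commutative diagram of cubical spectra
\begin{equation}\label{eqn:diagram}
\begin{CD}
A(\Theta,\emptyset)@>>>A(\all,\emptyset)@>>>A(\all,\Theta)\\
@VVV @VVV @VVV\\
\colim_WE^{X\times_SW}(Y\times\sq^\bullet)@>>>E(Y\times\sq^\bullet)@>>>E(U_\bullet).
\end{CD}
\end{equation}
All arrows, and the null-homotopies of the two rows, are induced by inclusions of pairs of cocubical pro-open subschemes of $Y\times\sq^\bullet$. The bottom row is a fibre sequence. The top row becomes one after realization, by Theorem~\ref{thm:moving}.

Since $b(X)$ is compact, \eqref{eqn:proj} identifies the realization of the left arrow, shifted by one, with a map
\[
cl_X:\Tz^{\log}_{j+1}(X,\bullet;m)\to\map\big(b(X)(j)[2j],\bT_m\big).
\]
The construction of the middle arrow, with $X$ in place of $Y$, gives
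\[
cl^0_X:z_j(X,\bullet)\to|E(X\times\sq^\bullet)|\simeq\map\big(b(X)(j)[2j],\Z\big).
\]
Both maps commute with proper push-forward.

\begin{prop}\label{prop:affine}
Let $X$ be a principal open subset of an affine space $\A^d_S$. Then the middle and right arrows of \eqref{eqn:diagram} become equivalences after realization, and $cl_X^0$ is an equivalence.
\end{prop}

\begin{proof}
We treat the right arrow. The other two cases are proved in the same way, with no set $W$ removed. Here $E$ is the motivic cohomology $\Z(q)[2q]$, with $q=d-j$.

Let $C(n,p)$ be the colimit over $W$ of the groups of codimension $q$ cycles on
\[
\big((Y\times\sq^n)\setminus(X\times_SW)\big)\times\Delta^p
\]
which meet all products of faces properly. It is simplicial in $p$ and cubical with connections in $n$. We have $C(n,0)=A_n(\all,\Theta)$. By (B) there is a commutative square
\[
\begin{CD}
|C(\bullet,0)|@>>>|C(\bullet,\bullet)|\\
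@VVV @VVV\\
|E(U_\bullet)|@>>>|E(U_\bullet\times\Delta^\bullet)|.
\end{CD}
\]
The bottom arrow is an equivalence by homotopy invariance. By Lemma~\ref{lem:Phi} we may restrict $W$ to the hypersurfaces \eqref{eqn:hyp}, whose complements are affine. So the right arrow is an equivalence by (C), applied for each $n$ and $W$.

It remains to show that the pull-back $C(\bullet,0)\to C(\bullet,p)$ is a quasi-isomorphism for each $p$. Restriction to a vertex of $\Delta^p$ is a left inverse, so we need only surjectivity on homology. By the norm argument used in Section~\ref{sec:moving}, we may assume that $k$ is infinite. By Lemma~\ref{lem:cubical}, a class is represented by a cycle $z\in C(n,p)$ whose cubical faces all vanish. For $a\in\Delta^p(k)$ consider
\[
g_a:\sq\times\Delta^p\to\Delta^p,\qquad g_a(u,v)=uv+(1-u)a.
\]
For $u=1$ this is the identity. For fixed $u\ne1$ and $v$, it is an isomorphism as a function of $a$. A count of dimensions therefore shows that, for general $a$, the set $g_a^{-1}|z|$ meets all products of faces properly.

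As $W\times\sq\subset\Phi_{n+1}$, we obtain a cycle $g_a^*z\in C(n+1,p)$. Its faces in the first $n$ cubical directions vanish. Its two remaining faces are $z$ and the pull-back of $z|_a\in C(n,0)$. All faces of $z|_a$ vanish, so the class of $z$ comes from $C(\bullet,0)$.
\end{proof}

\begin{thm}\label{thm:rep}
For every $S$-scheme $X$ and every $j$, the maps $cl_X$ and $cl_X^0$ are equivalences.
\end{thm}

\begin{proof}
For a principal open subset of $\A^d_S$, this follows from Proposition~\ref{prop:affine} and \eqref{eqn:diagram}.

Let $X'\subset X$ be closed. The theory $E$ of $X'$ is that of $X$ with supports over $X'$, and the theory of $X\setminus X'$ is its restriction. So the maps $cl$ form a morphism from the fibre sequence \eqref{eqn:loc} to the one given by (A). The same holds for $cl^0$, where localization for cycles is the case $Y=X$, $\Theta=\all$ of Theorem~\ref{thm:moving}, that is, Bloch's theorem. Hence if the assertion holds for two of $X'$, $X$ and $X\setminus X'$, it holds for the third.

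Induction on $r$, for all $g$ at once, now gives it for the subschemes
\[
\{f_1=\dots=f_r=0,\ g\ne0\}\subset\A^d_S.
\]
Indeed, such a scheme is closed in $\{f_1=\dots=f_{r-1}=0,\ g\ne0\}$, and the complement is $\{f_1=\dots=f_{r-1}=0,\ gf_r\ne0\}$. This covers all affine $X$. The general case follows by Noetherian induction.
\end{proof}

\section{The category $\DM(R;m)$ and motives of schemes}\label{sec:DM}

Put $\bT_0=0$. For $m\ge0$, let $\bZ_m=\Z\oplus\bT_m$ be the trivial square-zero extension of $\Z$ by $\bT_m$ \cite[\S7.3.4]{Lu}. It is an augmented commutative algebra in $\bDM(S)$. This choice of product corresponds to the convention of \cite{KP} that two additive cycles compose to zero.

\begin{defn}
We define $\DM(R;m)$ to be the opposite of the homotopy category of compact $\bZ_m$-modules in $\bDM(S)$. The functors $\iota$ and $\Forget$ are extension of scalars along $\Z\to\bZ_m$ and $\bZ_m\to\Z$. The objects $\un\Z(r)$, $h(X)$ and $bm(X)$ are the modules
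\[
\bZ_m(-r),\qquad\bZ_m\otimes M(X),\qquad\bZ_m\otimes b(X).
\]
\end{defn}

When $X$ is closed in a smooth scheme, $b(X)$ is a twist of the motive with supports in $X$. Thus $bm$ follows Levine's definition of Borel--Moore motives \cite{Le1}.

The shift in $\DM(R;m)$ is the inverse of the shift of modules. For compact $A,B\in\bDM(S)$, adjunction gives
\begin{equation}\label{eqn:Hom}
\Hom_{\DM(R;m)}(\iota B,\iota A)=\Hom_{\bDM(S)}(A,B)\oplus\Hom_{\bDM(S)}(A,B\otimes\bT_m).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The compact modules form the thick subcategory generated by the modules $\bZ_m\otimes M(X)(r)$, with $X$ smooth over $S$. So $\DM(R;m)$ is an idempotent complete tensor triangulated category, generated by the $h(X)(r)$.

We begin with (3). The structural properties of $bm$ follow from (A). By \eqref{eqn:Hom},
\[
\Hom(\un\Z(j)[2j+n],bm(X))=\pi_n\map\big(b(X)(j)[2j],\Z\oplus\bT_m\big).
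\]
By Theorem~\ref{thm:rep}, this is $\CH_j(X,n)\oplus\TCH^{\log}_{j+1}(X,n;m)$.

For $X$ smooth of relative dimension $d$, the case $j=d-r$ is the formula in (2). The rest of (2) follows from (A) and Lemma~\ref{lem:proper}.

In (1), the identity $\Forget\circ\,\iota\cong\mathrm{id}$, the faithfulness of $\iota$ and the case $m=0$ are clear. Let $m\ge1$. By (2), the map induced by $\iota$ on $\Hom(\un\Z,\un\Z(1)[1])$ has cokernel $\TCH^1(S,1;m)$. Let $K$ be the fraction field of $R$. The group $\TCH^1(K,1;m)$ is the relative Picard group $(1+tK[t]/(t^{m+1}))^\times$, and the cycle $\{t=1\}$ on $S\times\G_m$ maps to $1-t\neq1$ in it. So $\iota$ is not full.

Finally, let $L$ be a module with $L\otimes_{\bZ_m}\Z=0$. The algebra $\bZ_m$ acts on $\bT_m$ through $\Z$, so
\[
L\otimes_{\bZ_m}\bT_m\simeq(L\otimes_{\bZ_m}\Z)\otimes\bT_m=0.
\]
The cofibre sequence $\bT_m\to\bZ_m\to\Z$ gives $L=0$. Thus $\Forget$ is conservative.
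\end{proof}

Let $X$ be smooth and projective over $S$ of relative dimension $d$. The dual of $bm(X)$ is $bm(X)(-d)[-2d]$. So for every proper $S$-scheme $Y$ we have
\begin{equation}\label{eqn:corr}
\begin{split}
\Hom\big(bm(X)(j)&[2j+n],bm(Y)\big)\\
&\cong\CH_{j+d}(X\times_SY,n)\oplus\TCH_{j+d+1}(X\times_SY,n;m).
\end{split}
\end{equation}
For $R=k$ and $Y$ smooth and projective, these are the groups of correspondences of \cite{KP}.

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
The map $f^*$ on additive groups is the one induced by $h(f)$. Let $C$ be the cone of $M(X)\to M(Y)$. For a finitely generated field $K/k$, let $F(K,i)$ be the fibre of
\[
f^*:R\Gamma(Y_K,\Z(i))[2i]\to R\Gamma(X_K,\Z(i))[2i].
\]
The hypothesis says that $\pi_qF(K,i)=0$ for $q<N$ and $i<r$.

Let $W\subset\Phi_n$ be closed in $G_n$. By Lemma~\ref{lem:Phi}, each point $w\in W$ has codimension $c(w)\ge1$ in $G_n$. Filter
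\[
\map\big(C\otimes M_W(G_n),\Z(r)[2r]\big)
\]
by the codimension of supports in $G_n$. The filtration is finite. By purity, its graded pieces are direct sums of the spectra $F(k(w),r-c(w))$ with $w\in W$. So this spectrum has no homotopy in degrees less than $N$.

Colimits preserve this property. By Definition~\ref{defn:T}, the spectrum $\map(C,\bT_m(r)[2r])$ therefore has no homotopy in degrees less than $N+1$. This is the first assertion.

Now let $X\subset\P^a$ be a smooth complete intersection of dimension at least $3$, and take $r=2$. The only higher Chow groups of codimension at most $1$ of a connected smooth scheme are $\Z$, the Picard group and the group of units. By the Grothendieck--Lefschetz theorem, they agree for $X_K$ and $\P^a_K$. So $\TCH^2(X,n;m)\cong\TCH^2(\P^a,n;m)$ for all $n$. We conclude by the decomposition $M(\P^a)=\bigoplus_{i=0}^a\Z(i)[2i]$, since $\TCH^i(k,n;m)=0$ for $i\le0$.
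\end{proof}

\end{document}
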